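\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Coupling at the junction of ferromagnetic\\ thin multi-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $3D$ micromagnetic energy of a nano-wire of width $h$ standing on a film of thickness $t$, and we identify the limit of the minimizers however $h$ and $t$ vanish. The wire is free if $t\ll h^2|\log h|$, and it is clamped to the film if $t\gg h^2|\log h|$. In the critical case it is tied to the film by a junction energy, proportional to the squared geodesic distance between the two magnetizations. For $t=h^2$ the limit problems were known to be uncoupled. We prove that the same junction energy is then the next term in the expansion of the minimum, and that it selects the limit magnetizations. For two joined nano-wires we obtain the optimal rate of convergence of the minimum.

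\medskip
\noindent 2020 AMS subject classifications: 49J45, 78M35, 82D40, 58E20
\end{abstract}

\section{Introduction}

This paper concerns the action of a ferromagnetic thin film on a nano-wire attached to it. A.~Gaudiello and R.~Hadiji \cite{GH14} treated the case in which the two volumes vanish at the same rate, and they found two independent limit problems. We remove the assumption on the volumes, and we compute the interaction that their limit does not detect.

We write $x=(x',x_3)\in\R^2\times\R$ and $D=(D',D_3)$, and $\dist$ is the geodesic distance on the unit sphere $S^2$. Let $\Theta,\omega\subset\R^2$ be bounded connected Lipschitz open sets with $0\in\omega$. Let $\{h_n\}$ and $\{t_n\}$ be \emph{arbitrary} vanishing sequences of positive numbers, and set
$$\Omega_n=\left(h_n\Theta\times[0,1[\right)\cup\left(\omega\times]-t_n,0[\right).$$
We consider the problem
\begin{equation}\label{J}
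\begin{gathered}
J_n=\min\left\{\cE_n(M):M\in H^1(\Omega_n,S^2)\right\},\\
\cE_n(M)=\int_{\Omega_n}\left(\lambda|DM|^2+\varphi(M)-2F_nM\right)dx+\frac12\int_{\R^3}|DU_M|^2dx .
\end{gathered}
\end{equation}
Here $\lambda>0$, the anisotropy $\varphi:S^2\to[0,+\infty[$ is continuous, and $F_n\in L^2(\Omega_n,\R^3)$ is the applied field. The potential $U_M$ solves $\operatorname{div}(-DU_M+M)=0$ in $\R^3$, with $M$ extended by zero. The setting of \cite{GH14} is $\omega=\Theta$ and $t_n=h_n^2$, with the origin placed inside the film so that the wire rests on it.

The limit energies of the wire and of the film, taken separately, are
\begin{align}
E^a(u)&=|\Theta|\int_0^1\left(\lambda|\dot u|^2+\varphi(u)-2F^au\right)dx_3+\frac12\int_0^1Q(u)\,dx_3,\label{Ea}\\
E^b(\nu)&=\int_\omega\left(\lambda|D\nu|^2+\varphi(\nu)+\frac12\nu_3^2-2F^b\nu\right)dx',\label{Eb}
\end{align}
for $u\in H^1(]0,1[,S^2)$ and $\nu\in H^1(\omega,S^2)$. The quadratic form $Q$ is recalled in Section~\ref{prel}, and $F^a$, $F^b$ are averages of the limit applied field. Denote by $e^a$, $e^b$ the two minima and by $\cM^a$, $\cM^b$ the sets of minimizers. For $t_n=h_n^2$, Theorem~3.1 of \cite{GH14} states that $J_n/h_n^2\to e^a+e^b$, and that the minimizers accumulate on $\cM^a\times\cM^b$.

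We prove (see Theorem~\ref{main}) that the behavior of the junction is governed by
\begin{equation}\label{kappa}
\kappa=\lim_n\frac{t_n}{h_n^2|\log h_n|}\in[0,+\infty].
\end{equation}
The limit magnetization $\mu^b$ of the film always minimizes $E^b$. The limit magnetization $\mu^a$ of the wire minimizes $G_\kappa(\cdot,\mu^b)$, where
\begin{equation}\label{G}
G_\kappa(u,\nu)=E^a(u)+2\pi\lambda\kappa\dist^2\left(u(0),\nu(0)\right).
\end{equation}
For $\kappa=+\infty$, the last term stands for the constraint $u(0)=\nu(0)$.

Moreover, we expand $J_n$ up to the junction term (see Theorem~\ref{exp}), in a range of thicknesses containing $t_n=h_n^s$ for all $1<s<3$. In the setting of \cite{GH14}, for instance with a fixed Lipschitz applied field, the result is
\begin{equation}\label{intro}
\frac{J_n}{h_n^2}=e^a+e^b+\frac{2\pi\lambda}{|\log h_n|}\min_{(u,\nu)\in\cM^a\times\cM^b}\dist^2\left(u(0),\nu(0)\right)+o\left(\frac1{|\log h_n|}\right).
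\end{equation}
Only the pairs attaining this minimum can be limits of minimizers. Hence the two problems are in fact coupled even when $t_n=h_n^2$. We assume neither uniqueness nor non-degeneracy of the minimizers, and no differentiability of $\varphi$.

Section~\ref{prel} collects some tools for $S^2$-valued maps. Section~\ref{wf} treats the wire and the film. The main difficulty is that the junction energy is negligible with respect to the total energy, and that it depends on a point value of a map in $H^1(\omega)$. We therefore prove a decay estimate for almost minimizers of $E^b$, which allows us to modify a slice of the $3D$ minimizer near the junction at a negligible cost. For very thin or very thick films we use local comparisons in $3D$ instead. In Section~\ref{ww} we consider the second multi-structure of \cite{GH14}, made of two wires. There no logarithmic term occurs, and the error is $O(h_n)$.

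The energy $E^b$ goes back to G.~Gioia and R.~D.~James \cite{GJ}. For $E^a$, see V.~V.~Slastikov and C.~Sonnenberg \cite{SS}, and \cite{GH14}. Finer estimates of the magnetostatic energy were obtained for a single film by G.~Carbou \cite{Ca} and by R.~V.~Kohn and V.~V.~Slastikov \cite{KS}, and for a single wire by D.~Harutyunyan \cite{Ha}. Our Proposition~\ref{red} uses the Fourier method that is customary for such estimates.

Without the magnetostatic term, $S^2$-valued maps on $\Omega_n$ were studied in \cite{GH09}, where the limit problems depend on the ratio of the volumes and are uncoupled. Later work on ferroic junctions includes the quasi-stationary problem \cite{CFP} and ferroelectric structures \cite{CGH,FHP}.

The role of the logarithm is known for scalar problems. The dependence of the coupling on the capacity of a point appears in \cite{GGLM}. We do not claim the scale $h_n^2|\log h_n|$ as new: see the spectral analysis of A.~Gaudiello and A.~Sili \cite{GS}. For the Poisson equation on a plate with rods of comparable thickness, R.~Bunoiu, G.~Cardone and S.~A.~Nazarov \cite{BCN} constructed expansions depending on $\log h$, with error estimates. These results rely on linearity or convexity. To our knowledge, the junction law \eqref{G} and the expansion \eqref{intro} are new even without the magnetostatic term. The selection of minimizers by a higher order term is in the spirit of G.~Anzellotti and S.~Baldo \cite{AB}.

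\section{Preliminaries}\label{prel}

The letter $C$ denotes constants independent of $n$, and $B_r\subset\R^2$ is the disc of radius $r$ centered at $0$. We write $\|u\|_A$ for the norm in $L^2(A)$, $[u]_A$ for the mean of $u$ on $A$, and $\xi_\perp=(\xi_1,\xi_2)$. The Fourier transform is unitary.

The field $DU_M$ is the orthogonal projection of $M$ onto gradients in $L^2(\R^3,\R^3)$. Therefore $\cS(M)=\frac12\|DU_M\|_{\R^3}^2$ satisfies
\begin{equation}\label{S}
2\cS(M)=\int_{\R^3}\frac{|k\cdot\widehat M|^2}{|k|^2}dk,\qquad
|\cS(M)-\cS(N)|\le\frac12\|M+N\|_{\R^3}\|M-N\|_{\R^3}.
\end{equation}
Suppose that $|M|\le 1_A$ and $|N|\le1_{A'}$, with $A$ and $A'$ disjoint open sets. Differentiating the Newtonian potential twice, one has
\begin{equation}\label{ker}
\left|\int_{\R^3}DU_MDU_N\,dx\right|=\left|\int_AM\,DU_N\,dx\right|\le C\int_A\int_{A'}\frac{dy\,dx}{|x-y|^3}.
\end{equation}
The form $Q(\xi)=\alpha(\Theta)\xi_1^2+\beta(\Theta)\xi_2^2+\gamma(\Theta)\xi_1\xi_2$ of \cite{GH14} is the squared norm of the projection of $\xi_\perp1_\Theta$ onto gradients in $L^2(\R^2,\R^2)$. That is,
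\begin{equation}\label{Q}
Q(\xi)=\int_{\R^2}|\widehat{1_\Theta}(l)|^2\frac{|l\cdot\xi_\perp|^2}{|l|^2}\,dl .
\end{equation}

The next four lemmas are classical in substance. The first is due to R.~Hardt, D.~Kinderlehrer and F.-H.~Lin \cite{HKL}.

\begin{Lemma}\label{hkl}
Let $\Omega$ be a bounded open set and $v\in H^1(\Omega,\R^3)$. There is $w\in H^1(\Omega,S^2)$ such that $w=v$ a.e. on $\{|v|=1\}$ and $\|Dw\|_{\{|v|\ne1\}}\le C\|Dv\|_{\{|v|\neq1\}}$, with $C$ an absolute constant.
\end{Lemma}
\begin{proof}
For $|a|<1/2$ let $\pi_a(y)=(y-a)/|y-a|$. The integral $\int_{|a|<1/2}|y-a|^{-2}da$ is bounded uniformly in $y\in\R^3$. So, by Fubini's theorem, there is $a$ such that $\pi_a\circ v\in H^1$ and $\pi_a\circ v$ satisfies the estimate. The maps $\pi_a|_{S^2}$ are uniformly bi-Lipschitz, and one takes $w=(\pi_a|_{S^2})^{-1}\circ\pi_a\circ v$.
\end{proof}

\begin{Lemma}\label{glue}
Let $A\subset\Omega$ be an open set with Poincar\'e--Wirtinger constant at most $Cr$. Let $\chi:\Omega\to[0,1]$ satisfy $|D\chi|\le C/r$, with $\chi\in\{0,1\}$ outside $A$. Let $u\in H^1(\Omega,S^2)$, and let $\zeta$ be a point of $S^2$ nearest to $[u]_A$. Then there is $w\in H^1(\Omega,S^2)$ with $w=u$ where $\chi=1$, $w=\zeta$ where $\chi=0$, and $\|Dw\|_A\le C\|Du\|_A$.
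\end{Lemma}
\begin{proof}
One has $|u-\zeta|\le2|u-[u]_A|$. Apply Lemma~\ref{hkl} to $\chi u+(1-\chi)\zeta$.
\end{proof}

We call this operation \emph{gluing $u$ to a constant across $A$}. By scaling, it applies with uniform constants to the annuli $B_{2r}\setminus B_r$, to their products with intervals of length at most $r$, to half spherical shells of radii $r$ and $2r$, and to the slabs $r\Theta\times]z,z+r[$.

The following harmonic replacement is a form of the small energy argument of \cite{SU}. Its pointwise bound is the one used for $BMO$ boundary data in \cite{BN}. We denote by $\BB_r$ the ball of $\R^d$, for $d=2,3$.

\begin{Lemma}\label{harm}
There is $\eta_0>0$ with the following property. Let $u\in H^1(\BB_r,S^2)$ and $I=\|Du\|_{\BB_r}^2$, and assume $\eta:=r^{2-d}I\le\eta_0$. Then there are $s\in]r/2,r[$ and $w\in H^1(\BB_s,S^2)$ such that $w=u$ on $\partial\BB_s$, $|Dw|^2\le Cr^{-d}I$ in $\BB_{r/4}$, and
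$$\|Du\|^2_{\BB_{\theta r}}\le2\left(\|Du\|^2_{\BB_s}-\|Dw\|_{\BB_s}^2\right)+C(\theta^d+\eta)I,\qquad\forall\theta\in]0,1/2].$$
If $u$ is even in $x_d$, so is $w$.
\end{Lemma}
\begin{proof}
Choose $s$ such that the trace of $u$ belongs to $H^1(\partial\BB_s)$, with Dirichlet integral at most $2I/r$. Let $v$ be its harmonic extension. Since $d\le3$, the Poincar\'e inequality gives $[\,|u-[u]_\Sigma|^2]_\Sigma\le C\eta$ for every cap $\Sigma\subset\partial\BB_s$.

Given $x\in\BB_s$, let $\Sigma_j$ be the caps of radii $2^j(s-|x|)$ centered at a point of $\partial\BB_s$ nearest to $x$. The Poisson kernel $\mathcal P_x$ is bounded by $C\sum_j2^{-j}1_{\Sigma_j}/|\Sigma_j|$. Hence
$$1-|v(x)|^2=\int_{\partial\BB_s}|u-v(x)|^2\mathcal P_x\le\int_{\partial\BB_s}|u-[u]_{\Sigma_0}|^2\mathcal P_x\le C\eta\sum_j2^{-j}(1+j)^2\le C\eta .$$
Thus $w=v/|v|$ satisfies $|Dw|^2\le(1+C\eta)|Dv|^2$. The assertions now follow from the identity $\|D(u-v)\|^2_{\BB_s}=\|Du\|^2_{\BB_s}-\|Dv\|^2_{\BB_s}$ and from the subharmonicity of $|Dv|^2$.
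\end{proof}

The last tool is Widman's hole-filling iteration (see \cite{Gi}).

\begin{Lemma}\label{hole}
Let $g\ge0$ be nondecreasing, with $g(2r_0)\le a$ and
$$g(r)\le C_0\left(g(2r)-g(r)\right)+a\sqrt r+b\qquad\hbox{for }\ell\le r\le r_0 .$$
Then $g(r)\le C(ar^\tau+b)$ for these $r$, where $C$ and $\tau\in]0,1/2[$ depend only on $C_0$ and $r_0$.
\end{Lemma}
\begin{proof}
We may assume that $\vartheta=C_0/(1+C_0)>2^{-1/2}$. Iterate the inequality $g(r)\le\vartheta g(2r)+a\sqrt r+b$, and take $\tau=\log_2(1/\vartheta)$.
\end{proof}

\section{Wire - thin film}\label{wf}

\subsection{The setting of the problem}

We assume that $\Theta\subset B_1$. This is no restriction, since $(h_n,\Theta)$ can be replaced by $(Rh_n,\Theta/R)$. We fix $r_0>0$ with $B_{4r_0}\subset\omega$, we take $n$ large, and we often omit the index $n$. Set
$$W=h\Theta\times]0,1[,\qquad P=\omega\times]-t,0[,\qquad Z_r=B_r\times]-t,0[,\qquad L=|\log h| .$$
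Problem \eqref{J} has a solution by the direct method. We split its energy as
$$\cE_n=\cE_n^a+\cE_n^b+\cI_n .$$
Here $\cE^a_n(M)$ and $\cE^b_n(M)$ are the energies \eqref{J} of the bodies $W$ and $P$ alone, and $\cI_n(M)=\int_{\R^3}DU_{M1_W}DU_{M1_P}\,dx$.

\subsection{The rescaled problem}

On $\Omega^a=\Theta\times]0,1[$ and on $\Omega^b=\omega\times]-1,0[$, respectively, a magnetization $M_n$ is rescaled to
$$m_n^a(x)=M_n(h_nx',x_3),\qquad m_n^b(x)=M_n(x',t_nx_3).$$
In the same way $F_n$ gives $f^a_n$ and $f_n^b$. As in \cite{GH14}, we assume that
\begin{equation}\label{forces}
f_n^a\rightharpoonup f^a\hbox{ weakly in }L^2(\Omega^a,\R^3),\qquad f_n^b\rightharpoonup f^b\hbox{ weakly in }L^2(\Omega^b,\R^3).
\end{equation}
In particular $\|F_n\|_W\le Ch$ and $\|F_n\|_P\le C\sqrt t$.

Let $F^a_n,F^a$ be the means of $f_n^a,f^a$ with respect to $x'$, and let $F^b_n,F^b$ be the means of $f^b_n,f^b$ with respect to $x_3$. We denote by $E^a_n,E^b_n$ the functionals \eqref{Ea}, \eqref{Eb} with the fields $F_n^a,F_n^b$, and by $e^a_n,e^b_n$ their minima. By compact embedding,
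$$\sigma_n^a=\|F^a_n-F^a\|_{(H^1(0,1))'}\to0,\qquad\sigma_n^b=\|F^b_n-F^b\|_{(H^1(\omega))'}\to0 .$$
For $i=a,b$, one has $E^i_n=E^i+O(\sigma_n^i)$ on bounded subsets of $H^1$, and $e_n^i=e^i+O(\sigma^i_n)$.

\subsection{The main results}

The elements of $\cM^b$ are continuous near the origin (see Lemma~\ref{decay}), so $G_\kappa(u,\nu)$ is well defined for $\nu\in\cM^b$. Some of the statements require that
\begin{equation}\label{window}
\frac{h_n^3|\log h_n|}{t_n}\to0,\qquad\frac{t_n\sqrt{|\log h_n|}}{h_n}\to0 .
\end{equation}
This range contains the case $t_n=h_n^2$, and it allows every value of $\kappa$.

\begin{Theorem}\label{main}
Let $h_n,t_n\to0$, assume \eqref{kappa} and \eqref{forces}, and let $M_n$ solve \eqref{J}. Then there exist a subsequence, $\mu^a\in H^1(]0,1[,S^2)$ and $\mu^b\in\cM^b$ such that
$$m^a_n\to\mu^a\hbox{ in }L^2(\Omega^a),\qquad m^b_n\to\mu^b\hbox{ in }L^2(\Omega^b),$$
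and
\begin{equation}\label{limpb}
G_\kappa(\mu^a,\mu^b)=\min\left\{G_\kappa(u,\mu^b):u\in H^1(]0,1[,S^2)\right\}.
\end{equation}
For every $\rho>0$, the convergences are strong in $H^1(\Omega^a\cap\{x_3>\rho\})$ and in $H^1(\Omega^b\cap\{|x'|>\rho\})$. Moreover,
$$J_n=h_n^2e^a+t_ne^b+o(h_n^2+t_n).$$
If \eqref{window} holds, the convergences are strong in $H^1(\Omega^a)$ and in $H^1(\Omega^b)$, and $h_n^{-1}D'm_n^a\to0$, $t_n^{-1}D_3m^b_n\to0$ strongly in $L^2$.
\end{Theorem}

The scale of the junction energy is
$$\eps_n=\min\left\{h_n^2,\frac{t_n}{|\log h_n|}\right\}.$$
An expansion at this order requires the applied fields to be known at this order. So we assume that
\begin{equation}\label{rate}
h_n^2\sigma_n^a+t_n\sigma^b_n=o(\eps_n).
\end{equation}
Under \eqref{window}, this holds if $f^a_n$ and $f^b_n$ do not depend on $n$, or if $F_n$ is the restriction of a fixed Lipschitz field.

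\begin{Theorem}\label{exp}
Assume \eqref{kappa}, \eqref{forces}, \eqref{window} and \eqref{rate}. If $\kappa=0$, then
\begin{equation}\label{exp0}
J_n=h_n^2e^a+t_ne^b+\frac{2\pi\lambda t_n}{|\log h_n|}\left(\min_{(u,\nu)\in\cM^a\times\cM^b}\dist^2\left(u(0),\nu(0)\right)+o(1)\right).
\end{equation}
If $0<\kappa\le+\infty$, then
\begin{equation}\label{exp1}
J_n=t_ne^b+h_n^2\left(\min_{(u,\nu)\in H^1(]0,1[,S^2)\times\cM^b}G_\kappa(u,\nu)+o(1)\right).
\end{equation}
In both cases, every limit pair $(\mu^a,\mu^b)$ of Theorem~\ref{main} attains the minimum.
\end{Theorem}

\begin{Example}
Let $\varphi=0$ and $F_n=0$, and let $(e_1,e_2,e_3)$ be the canonical basis. Then $e^a=e^b=0$, $\cM^a=\{\pm e_3\}$, and $\cM^b$ consists of the horizontal constants. For $t_n=h_n^2$, the result of \cite{GH14} is $J_n=o(h_n^2)$, while \eqref{exp0} gives
$$\lim_n\frac{|\log h_n|}{h_n^2}J_n=\frac{\pi^3\lambda}2 .$$
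If $\kappa>0$, the wire is not magnetized along its axis. Indeed, for finite $\kappa$, tilting $\pm e_3$ towards $\mu^b$ by an angle $s$ costs $O(s^2)$ in $E^a$, and it lowers the junction energy at first order in $s$.
\end{Example}

\begin{Example}
Let $\varphi=0$, $\Theta=B_1$ and $t_n=h_n^2$. Let $F_n=be_1$ in the wire, with $b>0$, and $F_n=0$ in the film. Then $Q(\xi)=\frac\pi2|\xi_\perp|^2$, and $\cM^a$ consists of the constants $\xi$ with $\xi_\perp=(\min\{4b,1\},0)$. The limit problem of \cite{GH14} allows $\mu^b$ to be any horizontal constant. Theorem~\ref{exp} shows that $\mu^b=e_1$.
\end{Example}

\subsection{A quantitative result for the magnetostatic energy}

For $M\in H^1(\Omega_n,S^2)$ we introduce the nonnegative quantities
\begin{align*}
X^a_n(M)&=\frac1{|\Theta|}\int_{h\Theta}\left(E^a_n(M(y,\cdot))-e^a_n\right)dy+\lambda\|D'M\|_W^2,\\
X^b_n(M)&=\int_{-t}^0\left(E^b_n(M(\cdot,s))-e^b_n\right)ds+\lambda\|D_3M\|_P^2 .
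\end{align*}
They satisfy $\|DM\|_W^2\le C(h^2+X_n^a(M))$ and $\|DM\|^2_P\le C(t+X_n^b(M))$.

\begin{Proposition}\label{red}
For every $M\in H^1(\Omega_n,S^2)$ one has
\begin{align}
|\cE^a_n(M)-h^2e^a_n-X^a_n(M)|&\le Ch\left(h^2+\|DM\|_W^2\right),\label{ra}\\
|\cE^b_n(M)-te^b_n-X^b_n(M)|&\le Ct|\log t|\left(t+\|DM\|_P^2\right),\label{rb}\\
|\cI_n(M)|&\le Ch^2t|\log t|.\label{ri}
\end{align}
If $N\in H^1(\Omega_n,S^2)$ equals $M$ in $W\cup Z_{2h}$, then $|\cI_n(M)-\cI_n(N)|\le Ch^2tL$.
\end{Proposition}

\begin{proof}
\emph{The wire.} Let $u(x_3)$ be the mean of $M$ on the cross section, extended by zero outside $]0,1[$. Then $\|M-u\|_W\le Ch\|DM\|_W$. By \eqref{S}, replacing $M$ by $u$ in $\cS(M1_W)$, in $\int_WQ(M)$ and in $\int_W(F_n-F^a_n)M$ produces an error of at most
$$Ch^2\|DM\|_W\le Ch\left(h^2+\|DM\|_W^2\right).$$
After this replacement the last of the three integrals vanishes. It remains to compare $2\cS(u1_W)$ with $h^2\int_0^1Q(u)$. By \eqref{S},
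$$2\cS(u1_W)=h^2\int_\R\int_{\R^2}|\widehat{1_\Theta}(l)|^2\frac{|l\cdot\widehat u_\perp(k)+hk\,\widehat u_3(k)|^2}{|l|^2+h^2k^2}\,dl\,dk .$$
The mixed term is odd in $l$, so it does not contribute. By \eqref{Q} and Plancherel's theorem,
$$\left|2\cS(u1_W)-h^2\int_0^1Q(u)\right|\le h^2\int_\R|\widehat u(k)|^2g(hk)\,dk,\qquad g(s)=\int_{\R^2}\frac{|\widehat{1_\Theta}(l)|^2s^2}{|l|^2+s^2}\,dl .$$
Since $\widehat{1_\Theta}\in L^2\cap L^\infty$, one has $g(s)\le C\min\{1,|s|^{3/2}\}$. Moreover, $|\widehat u(k)|\le C(1+\|\dot u\|_{]0,1[})/|k|$. So the right-hand side is at most $Ch^3(1+\|\dot u\|_{]0,1[}^2)$, and \eqref{ra} follows.

\emph{The film.} Now let $u(x')$ be the vertical mean of $M$, extended by zero outside $\omega$. Then $\|M-u\|_P\le t\|DM\|_P$. As before, replacing $M$ by $u$ costs at most $Ct(t+\|DM\|^2_P)$.

The function $|\widehat{1_{]-t,0[}}|^2$ is even, is bounded by $t^2$, and has integral $t$. The mixed term in \eqref{S} is odd in $k_3$, and we obtain
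$$\left|2\cS(u1_P)-t\int_\omega u_3^2\right|\le\int_{\R^3}|\widehat u(k')|^2|\widehat{1_{]-t,0[}}(k_3)|^2\frac{|k'|^2}{|k|^2}dk\le Ct\int_{\R^2}\min\{1,t|k'|\}|\widehat u|^2dk' .$$
Set $V=1+\|Du\|_\omega$. The extended map $u$ is bounded, and its total variation is at most $CV$. Hence $\|u(\cdot+z)-u\|^2_{\R^2}\le CV|z|$. Averaging over $|z|<1/R$ gives $\int_{|k'|>R}|\widehat u|^2\le CV/R$. Therefore
$$\int_{\R^2}\min\{1,t|k'|\}|\widehat u|^2dk'=t\int_0^{1/t}\int_{|k'|>R}|\widehat u|^2dk'dR\le CVt|\log t| .$$
Since $tV\le C(t+\|DM\|_P^2)$, this proves \eqref{rb}.

\emph{The interaction.} For $x\in W$ one has $\int_P|x-y|^{-3}dy\le2\pi\log(1+t/x_3)$. For $y\in P\setminus Z_{2h}$ one has $\int_W|x-y|^{-3}dx\le Ch^2/|y'|^2$. The last two assertions follow from \eqref{ker} by integration.
\end{proof}

We record some consequences. Set $R_n=h^3+t^2|\log t|$. By distinguishing $t\ge h^2$ from $t<h^2$, one sees that $h^2t|\log t|\le CR_n$. Thus, uniformly in $M$,
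\begin{equation}\label{basic}
\cE_n(M)=h^2e_n^a+te_n^b+(1+o(1))\left(X^a_n(M)+X^b_n(M)\right)+O(R_n).
\end{equation}
Let $u$ and $\nu$ range in bounded subsets of $H^1(]0,1[,S^2)$ and $H^1(\omega,S^2)$, with $\nu=u(0)$ on $B_h$. The map equal to $u$ in $W$ and to $\nu$ in $P$ is admissible, so that
\begin{equation}\label{test}
J_n\le h^2E^a_n(u)+tE^b_n(\nu)+CR_n .
\end{equation}

We shall also use the following two facts, together with their analogues for the film.

\smallskip
(A) Suppose that $X^a_n(M_n)\le Ch^2$, and set $A_n=e_n^a+h^{-2}X_n^a(M_n)$. By lower semicontinuity, a subsequence of $m_n^a$ converges weakly in $H^1(\Omega^a)$ to some $\mu^a\in H^1(]0,1[,S^2)$, and $\liminf A_n\ge E^a(\mu^a)$. If $A_n\to E^a(\mu^a)$, the convergence is strong and $h^{-1}D'm^a_n\to0$ in $L^2$. This is the case, with $\mu^a\in\cM^a$, when $X_n^a(M_n)=o(h^2)$.

\smallskip
(B) Suppose only that $m_n^a\to\mu$ in $L^2(\Omega^a)$, with $\mu\in H^1(]0,1[,S^2)$. By \eqref{S}, \eqref{forces}, and \eqref{ra} applied to $\mu$,
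$$h^{-2}\left(\cE_n^a(M_n)-\lambda\|DM_n\|_W^2\right)\to E^a(\mu)-\lambda|\Theta|\,\|\dot\mu\|^2_{]0,1[}.$$

\subsection{The junction energy}

\begin{Lemma}\label{decay}
Let $E$ be $E^b$ or one of the $E^b_n$. Let $E(\nu)\le\min E+\delta$, with $0\le\delta\le1$. Then
$$\|D\nu\|^2_{z+B_r}\le C(r+\delta),\qquad\forall\,|z|\le r_0,\quad\forall\,r\in]0,r_0].$$
In particular, by Morrey's lemma, the elements of $\cM^b$ are H\"older continuous near $0$.
\end{Lemma}
\begin{proof}
Set $g(r)=\|D\nu\|^2_{z+B_r}$, so that $g\le C$. Changing $\nu$ in $z+B_r$ changes the terms of $E$ without derivatives by at most $Cr$. Hence
\begin{equation}\label{am}
g(r)\le\|Dw\|^2_{z+B_r}+C(r+\delta)
\end{equation}
for every $w\in H^1(\omega,S^2)$ equal to $\nu$ outside $z+B_r$.

First glue $\nu$ to a constant across $z+(B_{2r}\setminus B_r)$, with the constant inside. Then \eqref{am} and Lemma~\ref{hole} give $g(r)\le C(r^\tau+\delta)$. So $g(r)$ is as small as we wish for $r\le r_1$ and $\delta\le\delta_1$, with $r_1,\delta_1$ independent of $E$, $\nu$ and $z$. For such $r$ and $\delta$, Lemma~\ref{harm} and \eqref{am} give
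$$g(\theta r)\le C(\theta^2+g(r))g(r)+C(r+\delta).$$
Fix $\theta$, and then $r_1$ and $\delta_1$, so that $C(\theta^2+g(r))\le\theta/2$. Iterating, we obtain the claim. For $r>r_1$ or $\delta>\delta_1$ the claim is trivial.
\end{proof}

Set $\delta_n=\eps_n/t_n=\min\{h^2/t,1/L\}$. Under \eqref{window} one has
\begin{equation}\label{small}
\delta_n/h_n\to+\infty,\qquad R_n=o(\eps_n).
\end{equation}

\begin{Proposition}\label{surg}
Assume \eqref{window}. Let $\nu_n\rightharpoonup\nu$ weakly in $H^1(\omega,S^2)$, with $E_n^b(\nu_n)\le e^b_n+C\delta_n$. Then $\nu\in\cM^b$. Moreover, there exist $\rho_n\in[2h_n,\delta_n]$, points $\zeta_n\to\nu(0)$, and maps $\widetilde\nu_n\in H^1(\omega,S^2)$ equal to $\zeta_n$ on $B_{\rho_n}$, with the following properties.
\begin{itemize}
\item[(i)] $E^b_n(\widetilde\nu_n)+\lambda\|D\nu_n\|^2_{B_{\rho_n}}\le E^b_n(\nu_n)+o(\delta_n)$.
\item[(ii)] If $\xi\in S^2$ and $[\,|\nu_n-\xi|^2]_{h\Theta}\to0$, then
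$$\liminf_nL\|D\nu_n\|^2_{B_{\rho_n}}\ge2\pi\dist^2(\xi,\nu(0)).$$
\item[(iii)] If $\kappa<+\infty$, then for every $\xi\in S^2$ there is $\nu_n^\xi\in H^1(\omega,S^2)$, equal to $\xi$ on $B_h$, such that, uniformly in $\xi$,
$$E_n^b(\nu_n^\xi)\le E^b_n(\widetilde\nu_n)+\frac{2\pi\lambda}L\left(\dist^2(\xi,\nu(0))+o(1)\right).$$
\end{itemize}
\end{Proposition}

\begin{proof}
Lower semicontinuity gives $\nu\in\cM^b$. By \eqref{small}, we can choose integers $k_n\to+\infty$ such that $4^{-k_n}\delta_n\ge2h$ and $k_n=o(\sqrt L)$.

Lemma~\ref{decay} gives $\|D\nu_n\|_{B_{\delta_n}}^2\le C\delta_n$. So, among the radii $2^{-j}\delta_n$ with $k_n<j\le2k_n$, there is one, which we call $\rho_n$, such that
$$\|D\nu_n\|^2_{B_{2\rho_n}\setminus B_{\rho_n}}\le C\delta_n/k_n .$$
Gluing $\nu_n$ to a constant $\zeta_n$ across this annulus defines $\widetilde\nu_n$. The terms without derivatives change by $O(\rho_n)=o(\delta_n)$. This proves (i).

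By the Poincar\'e inequality and Lemma~\ref{decay}, $|[\nu_n]_{B_{2s}}-[\nu_n]_{B_s}|\le C\sqrt{s+\delta_n}$. Summing over the dyadic radii between $\rho_n$ and a fixed small $r$, we get
$$\left|[\nu_n]_{B_{\rho_n}}-[\nu_n]_{B_r}\right|\le C\left(k_n\sqrt{\delta_n}+\sqrt r\right).$$
Here $k_n\sqrt{\delta_n}\to0$, because $\delta_n\le1/L$. Letting $n\to+\infty$ and then $r\to0$, we find $[\nu_n]_{B_{\rho_n}}\to\nu(0)$. Since $\|D\nu_n\|_{B_{2\rho_n}}\to0$, it follows that $\nu_n(\rho_n\cdot)\to\nu(0)$ in $H^1(B_2)$. In particular $\zeta_n\to\nu(0)$.

Under the assumption of (ii), one has likewise $\nu_n(h\,\cdot)\to\xi$ in $H^1(B_1)$. The traces of both sequences therefore converge in $L^2(\partial B_1)$. For a.e. $y\in\partial B_1$, the curve $r\mapsto\nu_n(ry)$ is absolutely continuous and lies on $S^2$. Hence
$$\dist^2\left(\nu_n(hy),\nu_n(\rho_ny)\right)\le\left(\int_h^{\rho_n}|\partial_r\nu_n(ry)|\,dr\right)^2\le L\int_h^{\rho_n}|\partial_r\nu_n(ry)|^2r\,dr .$$
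Integration with respect to $y$ gives (ii).

If $\kappa<+\infty$, then $\delta_n\ge1/(CL)$, and so $\log(\rho_n/h)=L(1+o(1))$. Let $\Gamma_n:[0,1]\to S^2$ be a shortest geodesic from $\xi$ to $\zeta_n$, with constant speed. Set
$$\nu_n^\xi(x')=\Gamma_n\left(\frac{\log^+(|x'|/h)}{\log(\rho_n/h)}\right)\hbox{ in }B_{\rho_n},\qquad\nu_n^\xi=\widetilde\nu_n\hbox{ elsewhere}.$$
The Dirichlet integral of $\nu_n^\xi$ on $B_{\rho_n}$ equals $2\pi\dist^2(\xi,\zeta_n)/\log(\rho_n/h)$. The other terms change by $O(\rho_n)=o(1/L)$. This proves (iii).
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{exp} in the range \eqref{window}}

The assertions on $J_n$ may be checked along subsequences, so we extract subsequences freely.

\emph{Step 1: upper bounds.} Let $\nu_n\rightharpoonup\nu$ be any sequence as in Proposition~\ref{surg}. If $\kappa<+\infty$, then $t/L\le C\eps_n$. In this case \eqref{test}, \eqref{small} and (iii) give, for every bounded sequence $u_n$ in $H^1(]0,1[,S^2)$,
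\begin{equation}\label{U1}
J_n\le h^2E^a_n(u_n)+tE^b_n(\widetilde\nu_n)+\frac{2\pi\lambda t}L\dist^2\left(u_n(0),\nu(0)\right)+o(\eps_n).
\end{equation}
For every $\kappa$, and every $u$ with $G_\kappa(u,\nu)<+\infty$, one has
\begin{equation}\label{U2}
J_n\le tE_n^b(\widetilde\nu_n)+h^2\left(G_\kappa(u,\nu)+o(1)\right).
\end{equation}
For finite $\kappa$ this follows from \eqref{U1}. For $\kappa=+\infty$ one has $u(0)=\nu(0)$. Choose rotations $O_n$, converging to the identity, with $O_nu(0)=\zeta_n$, and apply \eqref{test} to $O_nu$ and $\widetilde\nu_n$.

Now let $\nu_n$ minimize $E^b_n$. If $\kappa<+\infty$, use \eqref{U1} with a minimizer $u_n$ of $E_n^a$. If $\kappa=+\infty$, use \eqref{U2} with $u\equiv\nu(0)$. By (i), in both cases $J_n\le h^2e^a_n+te^b_n+C\eps_n$. Then \eqref{basic} yields
\begin{equation}\label{apriori}
X_n^a(M_n)+X^b_n(M_n)\le C\eps_n .
\end{equation}
Since $\eps_n=o(t)$, the asserted leading order of $J_n$ follows. By (A), $m_n^b\to\mu^b\in\cM^b$ strongly in $H^1(\Omega^b)$, $t^{-1}D_3m_n^b\to0$ in $L^2$, and $m_n^a\rightharpoonup\mu^a$ weakly in $H^1(\Omega^a)$.

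\emph{Step 2: lower bound.} Choose $s_n\in]-t,0[$ such that the slice $\nu_n=M_n(\cdot,s_n)$ belongs to $H^1(\omega,S^2)$ and
$$tE_n^b(\nu_n)\le te^b_n+X_n^b(M_n).$$
By \eqref{apriori}, Proposition~\ref{surg} applies to these slices. Their weak limit is $\mu^b$, because $\|\nu_n-m_n^b\|^2_{\Omega^b}\le t\|D_3M_n\|_P^2\to0$. Furthermore,
$$\left[\,|\nu_n-M_n(\cdot,0)|^2\right]_{h\Theta}\le Cth^{-2}\|D_3M_n\|_P^2\le Ct,$$
and $m_n^a(\cdot,0)\to\mu^a(0)$ in $L^2(\Theta)$ by compactness of the trace. So (ii) applies with $\xi=\mu^a(0)$.

Set $Y_n=\lambda t\|D\nu_n\|^2_{B_{\rho_n}}$. By \eqref{basic}, (i) and (ii),
\begin{gather}
J_n\ge h^2A_n+Y_n+tE^b_n(\widetilde\nu_n)-o(\eps_n),\label{L1}\\
Y_n\ge\frac{2\pi\lambda t}L\left(\dist^2(\mu^a(0),\mu^b(0))-o(1)\right).\label{L2}
\end{gather}
Lemma~\ref{decay} also gives $Y_n\le C\eps_n$. If $\kappa=+\infty$, then $\eps_n=o(t/L)$, and \eqref{L2} forces $\mu^a(0)=\mu^b(0)$. Consequently, for every $\kappa$,
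\begin{equation}\label{L3}
\liminf_nA_n\ge E^a(\mu^a),\qquad\liminf_nh^{-2}Y_n\ge G_\kappa(\mu^a,\mu^b)-E^a(\mu^a).
\end{equation}

\emph{Step 3: the limit problem.} Compare \eqref{L1} with \eqref{U2}, written for the same slices. The term $tE_n^b(\widetilde\nu_n)$ cancels, and we get
$$\limsup_n\left(A_n+h^{-2}Y_n\right)\le G_\kappa(u,\mu^b),\qquad\forall u\in H^1(]0,1[,S^2).$$
Together with \eqref{L3}, this proves \eqref{limpb}. The choice $u=\mu^a$ gives $A_n\to E^a(\mu^a)$, and (A) provides the strong convergences in the wire. Theorem~\ref{main} is thus proved under \eqref{window}.

\emph{Step 4: the expansions.} Assume also \eqref{rate}, and let $\nu\in\cM^b$ be arbitrary. Then $E^b_n(\nu)$ and $e^b_n$ are both equal to $e^b+o(\delta_n)$. So Proposition~\ref{surg} applies to the constant sequence $\nu_n=\nu$, and the corresponding maps satisfy $tE^b_n(\widetilde\nu_n)\le te^b+o(\eps_n)$. Also, $h^2E_n^a=h^2E^a+o(\eps_n)$ on bounded sets.

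If $\kappa=0$, then \eqref{U1} bounds $J_n$ from above by the right-hand side of \eqref{exp0}, evaluated at any pair $(u,\nu)\in\cM^a\times\cM^b$. If $\kappa>0$, then \eqref{U2} does the same for \eqref{exp1}, at any admissible pair.

For the lower bounds, use $E^b_n(\widetilde\nu_n)\ge e^b_n$ in \eqref{L1}. If $\kappa=0$, use also $A_n\ge e_n^a$ and \eqref{L2}, and note that $\mu^a\in\cM^a$ by \eqref{limpb}. If $\kappa>0$, use \eqref{L3}. This bounds $J_n$ from below by the same expressions, evaluated at $(\mu^a,\mu^b)$. Hence this pair attains the minimum, and Theorem~\ref{exp} follows.\qed

\subsection{End of the proof of Theorem \ref{main}}

Every sequence has a subsequence along which \eqref{window} holds, or $t\le Ch^3L$, or $h\le Ct\sqrt L$. It remains to treat the last two cases. We write $M=M_n$.

We shall use the following construction. Given $\nu\in H^1(\omega,S^2)$ and any points $\zeta_n\in S^2$, there exist $\nu_n\in H^1(\omega,S^2)$ such that
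\begin{equation}\label{cut}
\nu_n=\zeta_n\hbox{ on }B_{\sqrt h},\qquad\nu_n\to\nu\hbox{ strongly in }H^1(\omega).
\end{equation}
Indeed, apply Lemma~\ref{hkl} to $\chi_n\zeta_n+(1-\chi_n)\nu$. Here $\chi_n$ is the logarithmic cut-off between the radii $h^{1/2}$ and $h^{1/4}$, which satisfies $\|D\chi_n\|^2_\omega\le C/L$.

\subsubsection*{The case $t\le Ch^3L$}

Here $\kappa=0$ and $t=o(h^2)$. Use \eqref{test} with $u\in\cM^a$ and $\nu\equiv u(0)$. Together with \eqref{basic}, it gives $J_n=h^2(e^a+o(1))$ and $X^a_n(M)=o(h^2)$. By (A), $m_n^a\to\mu^a\in\cM^a$ strongly in $H^1(\Omega^a)$.

We turn to the film. By minimality and Proposition~\ref{red},
\begin{equation}\label{locb}
\cE^b_n(M)\le\cE^b_n(N)+o(t)
\end{equation}
for every admissible $N$ equal to $M$ in $W\cup Z_{2h}$. The terms of $\cE_n^b$ other than the exchange energy are $O(t)$.

Set $g(r)=\|DM\|^2_{P\setminus Z_r}$. For $2h\le r<R\le4h$, let $\chi$ be a radial cut-off, equal to $1$ in $W\cup Z_r$ and to $0$ in $P\setminus Z_R$. Let $N$ be obtained from $\chi M+(1-\chi)e_3$ by Lemma~\ref{hkl}. Then \eqref{locb} gives
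$$g(r)\le C\left(g(r)-g(R)\right)+Cth^2(R-r)^{-2}.$$
Hence $g(R)\le\vartheta g(r)+Cth^2(R-r)^{-2}$ for a fixed $\vartheta<1$. Iterating along the radii $2h(1+c^j)$, with $\vartheta<c^2<1$, we obtain
$$g(4h)\le Ct.$$
Therefore a subsequence of $m^b_n$ converges in $L^2(\Omega^b)$, and weakly in $H^1$ away from the axis, to a map $\mu^b$ independent of $x_3$. This map is bounded and has finite Dirichlet integral on $\omega\setminus\{0\}$, so $\mu^b\in H^1(\omega,S^2)$.

There are at least $L/C$ dyadic radii in $[4h,\sqrt h/2]$. One of them, say $r_n$, satisfies $g(r_n)-g(2r_n)\le Ct/L$. Keep $M$ in $W\cup Z_{r_n}$, and glue it to a constant $\zeta_n$ across $Z_{2r_n}\setminus Z_{r_n}$. Outside $Z_{2r_n}$, continue with the map $\nu_n$ given by \eqref{cut} for an arbitrary $\nu\in H^1(\omega,S^2)$. With this competitor, the exchange energies in $Z_{r_n}$ cancel in \eqref{locb}. By (B),
$$\lambda\limsup_n\frac{g(r_n)}t+E^b(\mu^b)-\lambda\|D\mu^b\|_\omega^2\le E^b(\nu).$$
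Since $\liminf g(r_n)/t\ge\|D\mu^b\|_\omega^2$, we conclude that $\mu^b\in\cM^b$. The choice $\nu=\mu^b$ gives the strong convergence away from the axis.

\subsubsection*{The case $h\le Ct\sqrt L$}

Here $\kappa=+\infty$ and $h^2\le Ct\sqrt h$. Use \eqref{test} with $u\equiv e_3$ and with the maps \eqref{cut}, for $\nu\in\cM^b$ and $\zeta_n=e_3$. Together with \eqref{basic}, it gives $J_n=t(e^b+o(1))$ and $X_n^a(M)+X_n^b(M)=o(t)$. Hence $\|DM\|_{\Omega_n}^2\le Ct$, and by (A) $m^b_n\to\mu^b\in\cM^b$ strongly in $H^1(\Omega^b)$.

Let $N$ be admissible and equal to $M$ outside $W\cup A$, where $A\subset P$. Minimality, \eqref{S}, \eqref{forces} and \eqref{ri} give
\begin{equation}\label{loc}
\|DM\|^2_{W\cup A}\le\|DN\|^2_{W\cup A}+C\sqrt{t|A|}+Ch^2 .
\end{equation}
Let $\overline M(x_3)$ be the mean of $M$ on the cross section of the wire. The first two steps prove that
\begin{equation}\label{claim}
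\|DM\|_W^2=o(h),\qquad\overline M(0)\to\mu^b(0).
\end{equation}

\emph{Step 1: scales larger than $\ell=\max\{h,t\}$.} Set $\Psi(r)=\|DM\|^2_{W\cup Z_r}$. For $\ell\le r\le r_0$, glue $M$ to a constant across $Z_{2r}\setminus Z_r$, with the constant in $W\cup Z_r$. By \eqref{loc},
$$\Psi(r)\le C\left(\Psi(2r)-\Psi(r)\right)+Ct\sqrt r .$$
Lemma~\ref{hole} gives $\Psi(r)\le Ctr^\tau$, and so $|[M]_{Z_{2r}}-[M]_{Z_r}|\le Cr^{\tau/2}$. Summing over dyadic radii, as in Proposition~\ref{surg}, we find $[M]_{Z_\ell}\to\mu^b(0)$.

If $t\le Ch$, this proves \eqref{claim}. Indeed, in this case $\Psi(\ell)=o(h)$, and the trace inequality gives $|\overline M(0)-[M]_{Z_\ell}|^2\le C\Psi(\ell)/t\to0$.

\emph{Step 2: scales between $h$ and $t$.} Suppose now that $t/h\to+\infty$. For $r\le t$ set
$$H_r=\{|x|<r,\ x_3<0\},\qquad\psi(r)=r^{-1}\|DM\|^2_{W\cup H_r}.$$
By Step 1, $\psi(t)\le Ct^\tau$. Let $\theta\le1/8$ and $h/\theta\le r\le t$, and suppose that $\psi(r)\le\eta_0/2$.

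Apply Lemma~\ref{harm} to the even reflection of $M|_{H_r}$, obtaining $s$ and $w$. Glue $w$ to a constant across $H_{2h}\setminus H_h$, with the constant in $W\cup H_h$, and keep $M$ in $P\setminus H_s$. Since $|Dw|^2\le Cr^{-2}\psi(r)$ in $H_{2h}$, inequality \eqref{loc} gives
$$\|DM\|_W^2+\|DM\|^2_{H_s}-\|Dw\|^2_{H_s}\le C\theta^3r\psi(r)+C\sqrt{tr^3}+Ch^2 .$$
By Lemma~\ref{harm}, it follows that
$$\theta\psi(\theta r)\le C\left(\theta^3+\psi(r)\right)\psi(r)+C\left(\sqrt{tr}+h^2/r\right).$$
So we can fix $\theta$ and $\eta_1>0$ such that
$$\psi(r)\le\eta_1\quad\Longrightarrow\quad\psi(\theta r)\le\tfrac12\psi(r)+C\left(\sqrt{tr}+h^2/r\right).$$
The last term is $O(t)$. For large $n$, the smallness condition therefore propagates along all the radii $r_j=\theta^jt\ge h$. By induction,
$$\psi(r_j)\le C\left(2^{-j}t^\tau+h^2/r_j\right),\qquad\sum_j\sqrt{\psi(r_j)}\le C\left(t^{\tau/2}+\sqrt h\right)\to0 .$$
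By the Poincar\'e inequality, all the means $[M]_{H_{r_j}}$ are within $o(1)$ of $[M]_{Z_t}$. The last radius is comparable with $h$. The bound for $\psi$ at this radius and the trace inequality give \eqref{claim}.

\emph{Step 3: the wire.} Set $g(z)=\|DM\|^2_{h\Theta\times]z,1[}$. Glue $M$ to a constant across $h\Theta\times]z,z+h[$, with the constant above. By \eqref{loc}, $g(z)\le C(g(z)-g(z+h))+Ch^2$. Hence, for a fixed $\vartheta<1$,
$$g(jh)\le\vartheta^jg(0)+Ch^2 .$$
Let $j_n=\lceil L/|\log\vartheta|\rceil$ and $z_n=j_nh$, so that $z_n\to0$. By \eqref{claim}, $g(z_n)\le Ch^2$ and
$$|\overline M(z_n)-\overline M(0)|\le C\sum_{j<j_n}\sqrt{g(jh)/h}\le C\sqrt{g(0)/h}+Cj_n\sqrt h\to0 .$$
Moreover, $|\overline M(z)-\overline M(z_n)|\le C\sqrt z$ for $z\ge z_n$. Therefore a subsequence of $m_n^a$ converges in $L^2(\Omega^a)$, and weakly in $H^1$ away from $\{x_3=0\}$, to some $\mu^a\in H^1(]0,1[,S^2)$ with $\mu^a(0)=\mu^b(0)$.

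Among the first $\lfloor h^{-1/2}\rfloor$ slabs of height $h$ above $z_n$, there is one, say $h\Theta\times]y_n,y_n+h[$, whose Dirichlet integral is at most $Ch^{5/2}$. Keep $M$ below this slab, and glue it to a constant $\zeta_n$ across the slab. The estimates on $\overline M$ show that $\zeta_n\to\mu^b(0)$.

Let $u\in H^1(]0,1[,S^2)$ satisfy $u(0)=\mu^b(0)$. Above the slab, continue with
$$O_nu\left(\frac{x_3-y_n-h}{1-y_n-h}\right),$$
where the rotations $O_n$ converge to the identity and $O_nu(0)=\zeta_n$. By minimality and \eqref{ri}, the resulting map $N$ satisfies $\cE_n^a(M)\le\cE^a_n(N)+o(h^2)$. The exchange energies below $y_n$ cancel, and (B) gives
$$\lambda\limsup_n\frac{g(y_n)}{h^2}+E^a(\mu^a)-\lambda|\Theta|\,\|\dot\mu^a\|_{]0,1[}^2\le E^a(u).$$
Lower semicontinuity yields \eqref{limpb}. The choice $u=\mu^a$ gives the strong convergence away from $\{x_3=0\}$. The proof is complete.\qed

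\section{Wire - wire}\label{ww}

We now consider problem \eqref{J} on the second multi-structure of \cite{GH14}. Here $\Omega_n$ is the union of
$$W^a=]-h,0[^2\times]0,1[,\qquad W^c=]0,1[\times]-h,0[^2,\qquad K=]-h,0[^3$$
and of the two interfaces.

\subsection{The main result}

We assume that $\|F_n\|^2_{W^a\cup W^c}\le Ch^2$ and $\|F_n\|_K^2\le Ch^3$, which follows from the hypotheses of \cite{GH14}. Let $E_n^a$ be defined as before, with $\Theta=]-1,0[^2$. Let $E_n^c$ be its analogue for $W^c$, in which $Q$ acts on the second and third components. Set
$$\Lambda_n=\min\left\{E^a_n(u)+E^c_n(v):u,v\in H^1(]0,1[,S^2),\ u(0)=v(0)\right\}.$$

\begin{Theorem}\label{two}
One has $\left|J_n/h_n^2-\Lambda_n\right|\le Ch_n$.
\end{Theorem}

If the rescaled fields converge weakly, $\Lambda_n$ converges to the minimum in Theorem~4.1 of \cite{GH14}. For a fixed Lipschitz field, it differs from that minimum by $O(h_n)$. The order $h_n$ cannot be improved in general, since replacing $\varphi$ by $\varphi+1$ increases $J_n/h_n^2-\Lambda_n$ by exactly $h_n$.

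\subsection{Proof of Theorem \ref{two}}

Consider the double integral in \eqref{ker} for any two of the sets $W^a$, $W^c$, $K$. By scaling, it is at most $h^3$ times the corresponding integral for the unit cube and two half-infinite bars, which is finite. So all the magnetostatic interactions are $O(h^3)$. The same is true of the energy of $K$, apart from its exchange term.

Estimate \eqref{ra} involves only the wire, and it applies to $W^a$ and to $W^c$. Extending an optimal pair $(u,v)$ by a constant in $K$, we obtain $J_n\le h^2\Lambda_n+Ch^3$. In particular, a minimizer $M$ satisfies $\|DM\|^2_{\Omega_n}\le Ch^2$. Using \eqref{ra} again,
\begin{equation}\label{wwlow}
J_n\ge\int_{]-h,0[^2}E^a_n(M(y,\cdot))\,dy+\int_{]-h,0[^2}E^c_n(M(\cdot,z))\,dz+\lambda\|DM\|_K^2-Ch^3 .
\end{equation}

The function $\xi\mapsto\min\{E^a_n(u):u(0)=\xi\}$ is Lipschitz, uniformly in $n$. To see this, let $u$ be optimal for $\xi$, so that $u$ is bounded in $H^1$, and let $s=\dist(\xi,\xi')\le1/2$. Let $\widetilde u$ follow the unit speed geodesic from $\xi'$ to $\xi$ on $[0,s]$, and let $\widetilde u=u(\cdot-s)$ afterwards. The terms of $E_n^a$ not containing the applied field increase by at most $Cs$. So does the remaining term, since $\|\widetilde u-u\|_{]0,1[}\le Cs$.

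Consequently, for a.e. $y$ and $z$,
$$E^a_n(M(y,\cdot))+E_n^c(M(\cdot,z))\ge\Lambda_n-C|M(y,0)-M(0,z)| .$$
By the trace and Poincar\'e inequalities in $K$, the mean of $|M(y,0)-M(0,z)|$ with respect to $(y,z)$ is at most $Ch^{-1/2}\|DM\|_K$. Then \eqref{wwlow} gives
$$J_n\ge h^2\Lambda_n-Ch^{3/2}\|DM\|_K+\lambda\|DM\|_K^2-Ch^3\ge h^2\Lambda_n-Ch^3 ,$$
which completes the proof.\qed

\end{document}
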